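\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\mA}{\mathbb{A}}
\newcommand{\mI}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ot}{\otimes}
\newcommand{\der}{\partial}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\End}{{\rm End}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Min}{{\rm Min}}

\begin{document}

\title{The ideals of the Jacobian algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a field of characteristic zero. The {\em Jacobian algebra}
$\mA_n$ is the algebra of operators on $K[x_1,\ldots,x_n]$ obtained by
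adjoining the inverses of $\der_1x_1,\ldots,\der_nx_n$ to the Weyl algebra
$A_n$. Bavula classified its ideals and its $2^n$ prime ideals. He proved
that the ideals are idempotent and commute, and that every ideal other than
$\mA_n$ is, in a unique way, a product and an intersection of incomparable
primes. We deduce all of this from the simplicity of the Weyl algebra by
clearing denominators. The proof needs no basis of $\mA_n$, no description
of its factor algebras, and no induction on $n$.

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Clearing denominators in the Jacobian algebras.
\item The ideals of $\mA_n$, the primes and unique factorization.
\end{enumerate}
\end{abstract}

\section{Introduction}

In what follows, $K$ is a field of characteristic zero, $\ot:=\ot_K$,
ideals are two-sided, $\N:=\{0,1,\ldots\}$ and $[n]:=\{1,\ldots,n\}$. The
Weyl algebra $A_n$ is generated by the operators $x_i$ and
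$\der_i:=\der/\der x_i$, $i\in[n]$, acting on $P_n:=K[x_1,\ldots,x_n]$. The
operator $H_i:=\der_ix_i$ multiplies the monomial $x^\alpha$ by
$\alpha_i+1$, so it is invertible. Bavula \cite{Jac} introduced the {\em
Jacobian algebra}
$$\mA_n:=K\langle x_1,\ldots,x_n,\der_1,\ldots,\der_n,
H_1^{-1},\ldots,H_n^{-1}\rangle\subseteq\End_K(P_n).$$
The natural embedding $\End_K(P_1)^{\ot n}\to\End_K(P_n)$ gives
$A_n=A_1^{\ot n}$ and $\mA_n=\mA_1^{\ot n}$. A tensor power with exponent
$0$ is $K$. In one variable we write $x$, $\der$, $H$.

The purpose of this note is to give a short proof of the main result of
\cite{Jac}, the classification and unique factorization of the ideals of
$\mA_n$.

{\bf The ideals of $\mA_n$}. Let $F$ be the space of linear maps
$K[x]\to K[x]$ that kill all but finitely many monomials. It is an ideal of
$\mA_1$ (Lemma \ref{clear}). For $i\in[n]$ and $T\subseteq[n]$, put
$$\gp_i:=\mA_{i-1}\ot F\ot\mA_{n-i},\qquad
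\gp_T:=\sum_{i\in T}\gp_i,\qquad
I_T:=\bigotimes_{i=1}^n
\begin{cases}\mA_1&\text{if $i\in T$},\\ F&\text{if $i\notin T$},\end{cases}$$
where $\gp_\emptyset:=0$. In \cite{Jac}, the ideal $I_T$ is denoted by
$I_f$, with $f$ the characteristic function of $T$. An {\em antichain} is a
family $C$ of subsets of $[n]$, possibly empty, in which no member contains
another. Put $I(C):=\sum_{T\in C}I_T$.

\begin{itemize}
\item (Theorem \ref{ideals}; \cite[Theorem 3.1]{Jac}) {\em Every ideal of
$\mA_n$ equals $I(C)$ for exactly one antichain $C$. Any ideals $\ga$ and
$\gb$ satisfy $\ga^2=\ga$ and $\ga\gb=\ga\cap\gb=\gb\ga$.}
\end{itemize}

{\bf The primes and unique factorization}. For an ideal $\ga$, we write
$\Min(\ga)$ for the set of primes that are minimal among those containing
$\ga$.

\begin{itemize}
\item (Corollary \ref{spec}; \cite[Corollary 3.5]{Jac}) {\em The primes of
$\mA_n$ are the $2^n$ ideals $\gp_T$, and $\gp_T$ has height $|T|$.}
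\item (Theorem \ref{factor}; \cite[Theorem 3.8]{Jac}) {\em If
$\ga\neq\mA_n$ then
$\ga=\prod_{\gp\in\Min(\ga)}\gp=\bigcap_{\gp\in\Min(\ga)}\gp$. Up to order,
there is no other way to write $\ga$ as a product or an intersection of
incomparable primes.}
\end{itemize}

{\bf The idea of the proof}. These results follow formally from one
dichotomy.

\begin{itemize}
\item (Proposition \ref{dich}) {\em For every ideal $\ga$ and every
$T\subseteq[n]$, either $\ga\subseteq\gp_T$ or $\ga\supseteq I_T$.}
\end{itemize}

To prove it, take $u\in\ga\setminus\gp_T$. Multiplying $u$ by polynomials
in the $H_i$, $i\in T$, turns it into a differential operator in these
variables, and the result is nonzero because $u\notin\gp_T$. In the other
variables we extract a matrix entry. What remains is a nonzero element of a
Weyl algebra, and that algebra is simple.

{\bf Earlier work}. The proof in \cite{Jac} starts with explicit bases of
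$\mA_1$ (Theorems 2.3 and 2.5 there). They identify $\mA_1/F$ with a
localization of $A_1$ that is known to be simple. Two inductions on $n$
then give the smallest nonzero ideal and the maximal ideal of $\mA_n$
(Corollary 2.7). The principal ideals are found next (Lemma 3.2), and the
primes are obtained with the Density Theorem. Proposition \ref{dich}
replaces these steps. We keep from \cite{Jac} the ideal $F$, the use of its
matrix units to cut down an element, and the idea of sorting tensors
according to which factors lie in $F$.

In \cite{Int}, Bavula described the same ideals by restriction to a
commutative subalgebra, transferred the classification to the algebra
$\mI_n$ of polynomial integro-differential operators, and identified the
number of ideals as the Dedekind number. Gogi\'c \cite{Gog} studied the
tensor product of two algebras, each having a single nontrivial ideal. His
criterion, which involves extended centroids, gives the case $n=2$ once the
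structure of $\mA_1$ is known.

Clearing denominators is the familiar Ore calculation for
$K[H]\setminus\{0\}$ in $A_1$. Right multiplication by polynomials in $H$,
including its kernel, was used in \cite[Section 2]{Gl} to study left ideals
of $\mI_1$. The combinatorics in Section \ref{S3} is the standard one of
square-free monomial ideals. What we add is the dichotomy and its direct
reduction to the Weyl algebra.

We use no result of the papers just cited. The results of \cite{Jac} on
other topics, such as Gelfand-Kirillov dimension, Noetherian factor
algebras and units, are not treated here.

\section{Clearing denominators in the Jacobian algebras}\label{S2}

This section contains the only calculations in the note (Lemma \ref{clear})
and the proof of the dichotomy (Proposition \ref{dich}).

{\bf The Weyl algebra}. We use the classical fact that {\em $A_s$ is a
simple algebra for all $s\geq0$} \cite[Theorem 1.3.5]{MR}. Indeed, let
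$w=\sum\lambda_{\alpha\beta}x^\alpha\der^\beta\neq0$, and choose
$\lambda_{\alpha\beta}\neq0$ with $|\alpha|+|\beta|$ maximal. Taking the
commutator $\alpha_i$ times with $\der_i$ and $\beta_i$ times with $x_i$,
for every $i$, turns $w$ into the nonzero scalar
$\pm\alpha!\beta!\lambda_{\alpha\beta}$.

{\bf One variable}. The space $F$ is spanned by the matrix units $E_{ij}$,
$i,j\in\N$, defined by $E_{ij}(x^k):=\delta_{jk}x^i$.

\begin{lemma}\label{clear}
\begin{enumerate}
\item $F$ is an ideal of $\mA_1$ with $0\neq F\neq\mA_1$ and $F^2=F$.
\item Given $a_1,\ldots,a_m\in\mA_1$, there is a nonzero polynomial
$p\in K[t]$ such that $a_jp(H)\in A_1$ for all $j$.
\item If $a\in\mA_1$, $0\neq p\in K[t]$ and $ap(H)=0$, then $a\in F$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Evaluation on monomials gives $E_{00}=1-xH^{-1}\der$ and
$E_{ij}=\frac{1}{j!}x^iE_{00}\der^j$, so $F\subseteq\mA_1$. By its
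definition, $F$ is a left ideal. It is a right ideal since each of $x$,
$\der$, $H^{-1}$ sends $x^k$ to a scalar multiple of $x^{k+1}$, $x^{k-1}$
or $x^k$. Finally, $1\notin F$ and $E_{ij}=E_{i0}E_{0j}$.

2. We have $Hx=x(H+1)$ and $H\der=\der(H-1)$. So, if $wp(H)\in A_1$, then
the elements
\begin{align*}
wx\cdot p(H+1)&=wp(H)\,x,\\
w\der\cdot p(H-1)&=wp(H)\,\der,\\
wH^{-1}\cdot Hp(H)&=wp(H)
\end{align*}
also lie in $A_1$. Starting from $w=1$, $p=1$, we obtain a suitable nonzero
polynomial for every word $w$ in $x,\der,H^{-1}$. The $a_j$ are linear
combinations of finitely many words. Since $K[H]$ is a commutative
subalgebra of $A_1$, the product of the polynomials of these words serves
for all $a_j$.

3. We have $p(k+1)\,a(x^k)=0$ for all $k\in\N$, and $p(k+1)=0$ for only
finitely many $k$. $\Box$

\medskip

{\bf The dichotomy}. By Lemma \ref{clear}.(1), $\gp_T$ and $I_T$ are ideals
of $\mA_n$, and $I_T^2=I_T$. For $\alpha,\beta\in\N^m$, put
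$E_{\alpha\beta}:=\bigotimes_{i=1}^mE_{\alpha_i\beta_i}$. These elements
span $F^{\ot m}$. For $b\in\mA_m$,
\begin{equation}\label{entry}
E_{0\alpha}\,b\,E_{\beta0}=b_{\alpha\beta}E_{00},
\end{equation}
where $b_{\alpha\beta}\in K$ is the coefficient of $x^\alpha$ in
$b(x^\beta)$.

\begin{proposition}\label{dich}
Let $\ga$ be an ideal of $\mA_n$ and $T\subseteq[n]$. If
$\ga\not\subseteq\gp_T$ then $I_T\subseteq\ga$.
\end{proposition}

{\it Proof}. After renumbering the variables, $T=\{1,\ldots,s\}$ with
$0\leq s\leq n$. Then $\mA_n=\mA_1^{\ot s}\ot\mA_{n-s}$ and
$I_T=\mA_s\ot F^{\ot(n-s)}$. Take $u\in\ga\setminus\gp_T$ and write it as a
finite sum of elementary tensors. Lemma \ref{clear}.(2), applied to all the
factors occurring in the first $s$ places, gives a polynomial $p\neq0$ with
$$v:=u\,p(H_1)\cdots p(H_s)\in\ga\cap(A_s\ot\mA_{n-s}).$$
Here $v=(r^{\ot s}\ot{\rm id})(u)$, where $r:\mA_1\to\mA_1$,
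$a\mapsto ap(H)$. By Lemma \ref{clear}.(3), $\ker r\subseteq F$. Over a
field, $\ker(f\ot g)=\ker f\ot W+U\ot\ker g$ for linear maps $f$ and $g$
defined on $U$ and $W$. So the kernel of $r^{\ot s}\ot{\rm id}$ lies in
$\gp_1+\cdots+\gp_s=\gp_T$, and $v\neq0$.

Write $v=\sum_kw_k\ot b_k$, where the $w_k\in A_s$ are linearly independent
and $0\neq b_k\in\mA_{n-s}$. Choose $\alpha,\beta\in\N^{n-s}$ with
$(b_1)_{\alpha\beta}\neq0$. By (\ref{entry}),
$$\ga\ni(1\ot E_{0\alpha})\,v\,(1\ot E_{\beta0})=w\ot E_{00},
\quad\text{where}\quad w:=\sum_k(b_k)_{\alpha\beta}\,w_k\neq0.$$
Thus $\{c\in A_s\mid c\ot E_{00}\in\ga\}$ is a nonzero ideal of the simple
algebra $A_s$, and so $1\ot E_{00}\in\ga$. Therefore $\ga$ contains all the
elements
$$a\ot E_{\gamma\delta}=(a\ot E_{\gamma0})(1\ot E_{00})(1\ot E_{0\delta}),
\qquad a\in\mA_s,\;\;\gamma,\delta\in\N^{n-s},$$
and they span $I_T$. $\Box$

\section{The ideals of $\mA_n$, the primes and unique
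factorization}\label{S3}

We now deduce from Proposition \ref{dich} the results announced in the
Introduction.

Choose any subspace $V$ with $\mA_1=F\oplus V$. For $S\subseteq[n]$, let
$V_S$ be the $n$-fold tensor product with $V$ in the places $i\in S$ and
$F$ in the other places. Every $V_S$ is nonzero, by Lemma \ref{clear}.(1).
Expanding the tensor products gives
\begin{equation}\label{blocks}
\mA_n=\bigoplus_{S\subseteq[n]}V_S,\qquad
I_T=\bigoplus_{S\subseteq T}V_S,\qquad
\gp_T=\bigoplus_{S\not\supseteq T}V_S.
\end{equation}
In particular, elements of $\gp_T$ have zero $V_T$-component, and
$I_T\not\subseteq\gp_T$.

\begin{theorem}\label{ideals}
\begin{enumerate}
\item The ideals of $\mA_n$ are the ideals $I(C)$, and different antichains
$C$ give different ideals. In particular, their number $s_n$ is finite.
\item $\ga^2=\ga$ for every ideal $\ga$.
\item $\ga\gb=\ga\cap\gb=\gb\ga$ for all ideals $\ga$ and $\gb$.
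\item The ideals of $\mA_n$ form a distributive lattice.
\item $2-n+\sum_{i=1}^n2^{\binom{n}{i}}\leq s_n\leq2^{2^n}$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. A {\em down-set} is a family $D$ of subsets of $[n]$,
possibly empty, that is closed under taking subsets. Passing to the maximal
members is a bijection $D\mapsto C$ from down-sets to antichains. By
(\ref{blocks}),
$$I(C)=V(D):=\bigoplus_{S\in D}V_S,$$
and different down-sets give different spaces $V(D)$.

Now let $\ga$ be any ideal, and let $D$ be the down-set
$\{T\mid I_T\subseteq\ga\}$. Then
\begin{equation}\label{sandwich}
V(D)\;\subseteq\;\ga\;\subseteq\;\bigcap_{T\notin D}\gp_T\;\subseteq\;V(D),
\end{equation}
where an empty intersection means $\mA_n$. The first inclusion holds since
$V_T\subseteq I_T$. The second is Proposition \ref{dich}. The third holds
since elements of $\gp_T$ have zero $V_T$-component. Hence $\ga=V(D)$.

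2. By statement 1, $\ga$ is a sum of idempotent ideals $I_T$.

3. By statement 2,
$\ga\cap\gb=(\ga\cap\gb)^2\subseteq\ga\gb\subseteq\ga\cap\gb$, and likewise
for $\gb\ga$.

4. The bijection $D\mapsto V(D)$ takes unions to sums and intersections to
intersections.

5. There are $2^{2^n}$ families of subsets of $[n]$. The empty family is an
antichain, and so is each nonempty family of subsets of a common size $i$.
Hence $s_n\geq1+\sum_{i=0}^n\bigl(2^{\binom{n}{i}}-1\bigr)$, which is the
stated bound. $\Box$

\medskip

{\bf The prime ideals}. The dichotomy also shows at once that each $\gp_T$
is prime.

\begin{corollary}\label{spec}
\begin{enumerate}
\item The map $T\mapsto\gp_T$ is an isomorphism from the poset of subsets
of $[n]$ onto $(\Spec(\mA_n),\subseteq)$.
\item The algebra $\mA_n$ is prime, has $2^n$ primes, and has classical
Krull dimension $n$. The height of $\gp_T$ is $|T|$. The primes of height
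$1$ are $\gp_1,\ldots,\gp_n$, and every nonzero prime is the sum of a
unique set of them.
\item Every nonzero ideal contains $F^{\ot n}$, and every ideal other than
$\mA_n$ lies in $\gp_1+\cdots+\gp_n$.
\end{enumerate}
\end{corollary}

{\it Proof}. 1. Since $I_T\not\subseteq\gp_T$, we have $\gp_T\neq\mA_n$. If
ideals $\ga$ and $\gb$ are not contained in $\gp_T$, then both contain
$I_T$, by Proposition \ref{dich}. So $\ga\gb\supseteq I_T^2=I_T$, whence
$\ga\gb\not\subseteq\gp_T$. Thus $\gp_T$ is prime.

Conversely, let $\gp$ be a prime. By (\ref{sandwich}), it is the
intersection of a nonempty finite family of ideals $\gp_T$. It contains
their product, so it contains one of them, and hence is equal to that one.

If $S\subseteq T$ then $\gp_S\subseteq\gp_T$. If $S\not\subseteq T$ then,
by (\ref{blocks}), $V_T$ lies in $\gp_S$ but not in $\gp_T$, so
$\gp_S\not\subseteq\gp_T$.

2. This is read off from statement 1 and $\gp_\emptyset=0$.

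3. These are the cases $T=\emptyset$ and $T=[n]$ of Proposition \ref{dich}.
$\Box$

\medskip

{\bf Unique factorization}. Primes are called {\em incomparable} if none of
them contains another.

\begin{theorem}\label{factor}
Let $\ga\neq\mA_n$ be an ideal of $\mA_n$.
\begin{enumerate}
\item The members of $\Min(\ga)$ are incomparable, and
$\ga=\prod_{\gp\in\Min(\ga)}\gp=\bigcap_{\gp\in\Min(\ga)}\gp$.
\item If $\gq_1,\ldots,\gq_s$ are incomparable primes and either
$\ga=\gq_1\cdots\gq_s$ or $\ga=\gq_1\cap\cdots\cap\gq_s$, then
$\gq_1,\ldots,\gq_s$ are the members of $\Min(\ga)$, each listed once.
\item Let $\ga_1,\ldots,\ga_k$ be ideals, and let ${\cal M}$ be the set of
minimal members of $\bigcup_i\Min(\ga_i)$. Then $\ga=\ga_1\cdots\ga_k$ iff
$\ga=\ga_1\cap\cdots\cap\ga_k$ iff $\Min(\ga)={\cal M}$.
\end{enumerate}
\end{theorem}

{\it Proof}. By Theorem \ref{ideals}.(3), products and intersections of
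ideals coincide. Since $\Spec(\mA_n)$ is finite, every prime over an ideal
$\gb$ contains a member of $\Min(\gb)$.

1. Incomparability follows from minimality. By (\ref{sandwich}) and
Corollary \ref{spec}, $\ga$ is the intersection of the primes containing
it. The non-minimal ones can be omitted.

2. A prime contains $\gq_1\cdots\gq_s$ iff it contains some $\gq_i$. So
$\Min(\ga)$ consists of the minimal members of $\{\gq_1,\ldots,\gq_s\}$. As
the $\gq_i$ are incomparable, all of them are minimal.

3. A prime contains $\ga_1\cdots\ga_k$ iff it contains some $\ga_i$, so
$\Min(\ga_1\cdots\ga_k)={\cal M}$. By statement 1, an ideal is determined
by its minimal primes (only $\mA_n$ has none). $\Box$

\medskip

{\bf The algebra $\mI_n$}. Let $R$ be any algebra with
$A_1+F\subseteq R\subseteq\mA_1$. It inherits the three statements of Lemma
\ref{clear}, and the later proofs use nothing else about $\mA_1$ except
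that it contains $A_1$. So all the results above hold for $R^{\ot n}$. This
applies to $R=\mI_1:=K\langle x,\der,\int\rangle$, since $\int=xH^{-1}$ and
$E_{00}=1-\int\der$. We thus recover the classification of the ideals of
$\mI_n=\mI_1^{\ot n}$ given in \cite[Section 3]{Int}.

\end{document}
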